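\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\numberwithin{equation}{section}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\nP}{\mathbf{P}}
\newcommand{\nA}{\mathbf{A}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Van}{Van}
\DeclareMathOperator{\res}{res}

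\begin{document}

\title[Secant ideals via Cartesian products]{Determinantal ideals of secant varieties via Cartesian products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agostini and Park proved that secant ideals are generated by catalecticant minors for curves, with effective degree bounds. For sufficiently ample embeddings, they proved the same for surfaces and for first secant varieties in any dimension. We give self-contained proofs of both theorems, with the same hypotheses and bounds. For curves, the proof consists of two applications of Serre duality on a Cartesian power. In higher dimensions, it consists of Fujita vanishing and an elementary computation with polynomials. We use no Hilbert schemes, no earlier results on syzygies of secant varieties, no theorem of Haiman, and no computer algebra.
\end{abstract}

\maketitle

\section*{Conventions}
\noindent The ground field $\kk$ is algebraically closed and has characteristic zero. Varieties are irreducible and of positive dimension. A statement about one or more line bundles on $X$ holds for \emph{sufficiently ample} bundles if, for some fixed $L_0$, it holds whenever each of them is $L_0$ tensored with an ample bundle.

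\section{Introduction}

\noindent Consider a smooth projective variety $X\subseteq \nP(H^0(X,L))$ and its $k$-th secant variety $\Sigma_k(X,L)$, the closure of the locus swept out by the spans of $k+1$ points of $X$. A factorization $L=A\otimes B$ gives the \emph{catalecticant matrix} of linear forms $\Cat(A,B)=(a_ib_j)$, where the $a_i$ and the $b_j$ are bases of $H^0(X,A)$ and $H^0(X,B)$. Its rank is at most one on $X$, so its minors of size $k+2$ vanish on $\Sigma_k(X,L)$. The ideal $I(\Sigma_k(X,L))$ is called \emph{determinantally presented} if these minors generate it for some factorization.

Eisenbud--Koh--Stillman \cite{EKS} conjectured that this happens for curves of large degree, and proved it for $k=0$. After the set-theoretic result of Ravi \cite{Ravi} and the scheme-theoretic result of Ginensky \cite{Gin}, Agostini--Park \cite[Theorem A]{AP} settled the conjecture in the following form. Choe \cite[Theorem 1.4]{Choe} independently obtained the bound $4g+2k+2$.

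\begin{theoremalpha}[Agostini--Park]\label{thm:A}
Fix $k\geq 0$ and a smooth projective curve $C$ of genus $g$.
\begin{enumerate}
\item Suppose that $\deg A,\deg B\geq 2g+k+1$. If $g>0$ and both degrees equal $2g+k+1$, suppose also that $A\not\cong B$. Then the minors of size $k+2$ of $\Cat(A,B)$ generate $I(\Sigma_k(C,A\otimes B))$.
\item If $\deg L\geq\min\{4g+2k+2,\,3g+3k+4\}$, then $I(\Sigma_k(C,L))$ is determinantally presented.
\end{enumerate}
\end{theoremalpha}

Sidman--Smith \cite{SS} treated the case $k=0$ in all dimensions and proposed a higher-dimensional version of the conjecture. The second main theorem of Agostini--Park \cite[Theorem B]{AP} confirms it in the following cases.

\begin{theoremalpha}[Agostini--Park]\label{thm:B}
Fix $k\geq0$ and a smooth projective variety $X$ of dimension $n$, with $n\leq 2$ or $k\leq 1$. For sufficiently ample $A$ and $B$, the minors of size $k+2$ of $\Cat(A,B)$ generate $I(\Sigma_k(X,A\otimes B))$. Hence $I(\Sigma_k(X,L))$ is determinantally presented for sufficiently ample $L$.
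\end{theoremalpha}

The known proofs begin by quoting that the secant ideal is generated in degree $k+2$. This is part of the work of Ein--Niu--Park \cite{ENP} and Choi--Lacini--Park--Sheridan \cite{CLPS}, where it rests on a long analysis of secant bundles and of the singularities of secant varieties. The piece of degree $k+2$ is then studied in \cite{AP} on the Hilbert scheme of points. For curves, this takes a resolution by symmetric powers of a kernel bundle and an inductive proof of $k+2$ vanishing statements. For Theorem \ref{thm:B}, it takes results of Haiman \cite{Haiman}, Ekedahl--Skjelnes \cite{ES} and Scala \cite{Scala}, together with a computer calculation. Effective results for $k=1$ have since been obtained by Choi--Park \cite{CP} and Lacini \cite{Lacini}, also through Hilbert schemes.

Here we prove Theorems \ref{thm:A} and \ref{thm:B} directly, including the generation in degree $k+2$. Beyond textbook commutative algebra and coherent cohomology, the only input is Fujita's vanishing theorem, and Theorem \ref{thm:A} does not need it. We do not recover the results of \cite{ENP,CLPS} on singularities and higher syzygies.

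\subsection{Strategy of the proofs}
Polarization turns an equation of a secant variety into a section on a Cartesian power of $X$ that vanishes on certain diagonals. Each secant ideal is contained in the previous one, so its elements come from relations among the generators of the previous one (Lemma \ref{lem:relations}). This observation replaces the study of singularities.

On a curve, two things remain to be shown: these relations are linear, and the minors span the lowest piece of the ideal. After Serre duality, each becomes a statement about a line bundle on $C^e\times C^b$, which we prove by projecting to $C^b$. The first follows from a codimension count. The second follows because general points impose independent conditions on a linear system.

In higher dimensions, a Koszul complex bounds the degrees of the relations independently of $L$. Only finitely many degrees are then left, and in each of them Fujita vanishing reduces the problem to affine space, where we solve it by hand.

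Several ideas are borrowed. Polarization is a standard tool for secant ideals (see \cite{SSu}). The Koszul complex and the vanishing in Proposition \ref{prop:generation} are variants of those in \cite{ENP,CLPS}, and dualizing such a vanishing goes back to Green \cite{Green}. Computing cohomology through both projections of a product is the lifting technique of \cite{CKP,NP}, also used in \cite{AP}. The use of Fujita vanishing on auxiliary products follows \cite{AP,CLPS}. The sources for the computations on affine space are given in Section \ref{sec:algebra}.

\subsection{Organization of the paper}
Section \ref{sec:background} sets up polarization. Section \ref{sec:curves} proves Theorem \ref{thm:A}, and a reader interested only in curves may stop there. Section \ref{sec:algebra} treats affine space, and Section \ref{sec:fujita} deduces Theorem \ref{thm:B}.

\section{Some background on polarization}\label{sec:background}

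\noindent Let $L=A\otimes B$ be very ample on $X$. Put
\[ U:=H^0(X,A),\qquad W:=H^0(X,B),\qquad V:=H^0(X,L),\qquad S:=\Sym V, \]
and let $\widehat X\subseteq V^\vee$ be the affine cone over $X$. For $d\geq1$, let $I_d\subseteq S$ be the ideal of polynomials vanishing on all sums of $d-1$ vectors of $\widehat X$, and let $J_d\subseteq I_d$ be the ideal of $d\times d$ minors of $\Cat(A,B)$. Thus $I_1=(V)$ and $I_{k+2}=I(\Sigma_k(X,L))$.

We view $V^{\otimes m}$ both as $H^0(X^m,L^{\boxtimes m})$ and as the space of $m$-linear forms on $V^\vee$. Let $\mu\colon V^{\otimes m}\to S_m$ be the multiplication. The \emph{polarization} of $f\in S_m$ is the symmetric tensor $\widetilde f$ with $\mu(\widetilde f)=f$. Let $Z_{m,d}\subseteq X^m$ be the reduced locus of tuples with fewer than $d$ distinct entries. Expanding $f(t_1v_1+\cdots+t_{d-1}v_{d-1})$ in the $t_i$ gives
\begin{equation}\label{eq:polar}
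f\in I_d\quad\Longleftrightarrow\quad \widetilde f\text{ vanishes on }Z_{m,d}.
\end{equation}
In particular, $I_d$ is zero in degrees less than $d$. Its piece of degree $d$ corresponds to the symmetric tensors in
\[ N_d:=H^0(X^d,\cI_\Delta\otimes L^{\boxtimes d}), \]
where $\Delta=Z_{d,d}$ is the big diagonal. For $a_1,\ldots,a_d\in U$ and $b_1,\ldots,b_d\in W$, we have
\begin{equation}\label{eq:minor}
\mu\big(\det(a_i(x_j))\cdot b_1(x_1)\cdots b_d(x_d)\big)=\det(a_ib_j)\in J_d.
\end{equation}

Give $N_r$ degree zero, and define a graded submodule of $S\otimes N_r$ by
\[ K_r:=\Big\{\sum_j g_j\otimes h_j \;\Big|\; \sum_j g_j(v_1+\cdots+v_r)\,h_j(v_1,\ldots,v_r)=0\text{ for all }v_1,\ldots,v_r\in\widehat X\Big\}. \]

\begin{lemma}\label{lem:relations}
If $I_r$ is generated in degree $r$ and $K_r$ is generated in degrees at most $e$, then $I_{r+1}$ is generated in degrees at most $r+e$.
\end{lemma}

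\begin{proof}
We show that the $S$-linear map $g\otimes h\mapsto g\,\mu(h)$ sends $K_r$ onto $I_{r+1}$. Since $h\in N_r$ vanishes on $\Delta$, for $v_1,\ldots,v_r\in\widehat X$ we have
\[ \mu(h)(v_1+\cdots+v_r)=\sum_{\sigma\in\fS_r}h(v_{\sigma(1)},\ldots,v_{\sigma(r)}). \]
Hence the image of $K_r$ lies in $I_{r+1}$. Conversely, any $f\in I_{r+1}\subseteq I_r$ can be written as $\sum g_j\,\mu(h_j)$ with symmetric $h_j\in N_r$. The same formula shows that $\sum g_j\otimes h_j\in K_r$.
\end{proof}

\section{Determinantal ideals of curves via duality}\label{sec:curves}

\noindent In this section $X=C$ is a curve of genus $g$. A point $x\in C^e$ also stands for the divisor $x_1+\cdots+x_e$.

\subsection{Tautological bundles}
For a line bundle $G$ on $C$, let $E_G$ be the vector bundle on $C^e$ with fibers $H^0(G|_x)$. Evaluation gives an injection $E_G\to\bigoplus_i\pr_i^*G$ whose determinant is locally a Vandermonde determinant. Hence $\det E_G=G^{\boxtimes e}(-\Delta)$.

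Suppose that $H^1(G(-x))=0$ for every $x\in C^e$. Then there is an exact sequence
\[ 0\longrightarrow M_G\longrightarrow H^0(G)\otimes\sO_{C^e}\longrightarrow E_G\longrightarrow0, \]
where $M_G$ has fibers $H^0(G(-x))$ and rank $c=h^0(G)-e$. It yields
\begin{equation}\label{eq:dual}
(\wedge^jM_G\otimes\det E_G)^\vee\cong\wedge^{c-j}M_G.
\end{equation}
Given another line bundle $F$ on $C$ and $b\geq0$, consider on $C^e\times C^b$ the line bundle
\[ \cL:=(F^{\boxtimes e}\boxtimes G^{\boxtimes b})(-D),\qquad D:=\sum_{i,j}\{x_i=y_j\}. \]
It restricts to $G(-x)^{\boxtimes b}$ on $\{x\}\times C^b$ and to $F(-y)^{\boxtimes e}$ on $C^e\times\{y\}$. Projecting to $C^e$, we obtain from the K\"unneth formula and base change an $\fS_e\times\fS_b$-equivariant isomorphism
\begin{equation}\label{eq:lift}
H^q(C^e,M_G^{\otimes b}\otimes F^{\boxtimes e})\cong H^q(C^e\times C^b,\cL).
\end{equation}

\subsection{Generation in the lowest degree}
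The next statement is part of \cite[Theorem 1.2]{ENP}.

\begin{proposition}\label{prop:generation}
If $\deg L\geq 2g+2r$, then $I_{r+1}$ is generated in degree $r+1$.
\end{proposition}

\begin{proof}
The case $r=0$ is trivial. By induction and Lemma \ref{lem:relations}, it suffices to show that $K_r$ is generated in degree one. Consider on $C^r$ the Koszul resolution
\[ \cdots\longrightarrow\wedge^2M_L\otimes S(-2)\longrightarrow M_L\otimes S(-1)\longrightarrow\sO_{C^r}\otimes S\longrightarrow\Sym E_L\longrightarrow0. \]
Tensor it with $\det E_L$ and take global sections. The last map becomes $S\otimes N_r\to H^0(\Sym E_L\otimes\det E_L)$. Its kernel is $K_r$, because $E_L=\bigoplus\pr_i^*L$ away from $\Delta$. Thus $K_r$ is a quotient of $H^0(M_L\otimes\det E_L)\otimes S(-1)$ provided that
\[ H^i(C^r,\wedge^{i+1}M_L\otimes\det E_L)=0\qquad\text{for }1\leq i\leq r. \]

Put $q:=r-i$ and $b:=h^0(L)-r-i-1$, so that $b\geq g+q$. By \eqref{eq:dual}, the Serre dual of this group is $H^q(C^r,\wedge^bM_L\otimes\omega_C^{\boxtimes r})$. By \eqref{eq:lift} with $F=\omega_C$ and $G=L$, it is a direct summand of $H^q(C^r\times C^b,\cL)$.

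Let $T\subseteq C^b$ be the closed set of those $y$ with $H^0(\omega_C(-y))\neq0$. Each such $y$ is contained in a member of $|\omega_C|$. So $T$ is empty or of dimension at most $g-1$, and its codimension is at least $q+1$. On a smooth variety, the local cohomology of a line bundle vanishes in degrees below the codimension of the support. Therefore $H^q(C^r\times C^b,\cL)$ injects into $H^q(C^r\times(C^b\setminus T),\cL)$. For $y\notin T$, the bundle $\omega_C(-y)^{\boxtimes r}$ has cohomology only in degree $r$. Since $q<r$, the last group vanishes by base change and the Leray spectral sequence.
\end{proof}

\subsection{The equations of lowest degree}
The hypotheses below are equivalent to those of the refined statement in \cite[Section 6.1]{AP}.

\begin{proposition}\label{prop:lowest}
Suppose that $H^1(A(-x))=0$ for every $x\in C^d$ and that
\[ \deg B\geq 2g+d-1+h^0(B\otimes A^{-1}). \]
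Then $I_d$ and $J_d$ agree in degree $d$.
\end{proposition}

\begin{proof}
Put $F:=\omega_C\otimes B^{-1}$ and $c:=h^0(A)-d$. Then $\deg F<0$, and Riemann--Roch turns the hypothesis on $B$ into
\begin{equation}\label{eq:count}
h^0(A\otimes F)\leq c-1.
\end{equation}
By \eqref{eq:polar} and \eqref{eq:minor}, it suffices to show that the image of
\begin{equation}\label{eq:mult}
\wedge^dU\otimes W^{\otimes d}\longrightarrow H^0(C^d,\det E_A\otimes B^{\boxtimes d})=N_d
\end{equation}
contains the symmetric tensors. By \eqref{eq:dual}, the Serre dual of this map is the map
\begin{equation}\label{eq:dualmult}
H^d(C^d,\wedge^cM_A\otimes F^{\boxtimes d})\longrightarrow\wedge^cU\otimes H^d(C^d,F^{\boxtimes d})
\end{equation}
induced by $M_A\subseteq U\otimes\sO_{C^d}$. Each of the identifications $\det E_A=A^{\boxtimes d}(-\Delta)$ and $\omega_{C^d}=\omega_C^{\boxtimes d}$ twists the natural $\fS_d$-action by the sign character. The two signs cancel, so we must show that \eqref{eq:dualmult} is injective on $\fS_d$-invariants.

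Apply \eqref{eq:lift} with $G=A$ and $b=c$, and project to $C^c$. The spaces $H^1(F(-y))$ are the fibers of a vector bundle $\cH$ on $C^c$, with an exact sequence
\[ 0\longrightarrow E_F\longrightarrow\cH\longrightarrow H^1(F)\otimes\sO_{C^c}\longrightarrow0. \]
The only nonzero direct image of $\cL$ is the $d$-th one, namely $\cH^{\otimes d}\otimes A^{\boxtimes c}$. Classes of degree one anticommute, so its $\fS_d$-invariant part is $\wedge^d\cH\otimes A^{\boxtimes c}$. Computing in the same way for $\cL(D)$, we identify the invariant part of \eqref{eq:dualmult} with the $\fS_c$-alternating part of
\[ H^0(C^c,\wedge^d\cH\otimes A^{\boxtimes c})\longrightarrow\wedge^dH^1(F)\otimes H^0(C^c,A^{\boxtimes c}). \]
The kernel of $\wedge^d\cH\to\wedge^dH^1(F)\otimes\sO_{C^c}$ has an equivariant filtration with quotients $\wedge^iE_F\otimes\wedge^{d-i}H^1(F)$ for $i\geq1$. It therefore suffices to show that every alternating section of $\wedge^iE_F\otimes A^{\boxtimes c}$ is zero when $i\geq1$.

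A transposition acts trivially on the fibers of this bundle over its fixed points. So an alternating section vanishes on $\Delta$, and is a section of
\[ \wedge^iE_F\otimes A^{\boxtimes c}(-\Delta)\ \subseteq\ \bigoplus_{j_1<\cdots<j_i}\pr_{j_1}^*F\otimes\cdots\otimes\pr_{j_i}^*F\otimes A^{\boxtimes c}(-\Delta). \]
In a given summand, let $y_{j_1}$ vary and fix the other $c-1$ points in general position. The summand restricts to $A\otimes F(-\sum_{j\neq j_1}y_j)$, which has no nonzero sections by \eqref{eq:count}. Hence the summand has none either.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Put $d:=k+2$. In all cases $\deg L\geq2g+2k+2$, so by Proposition \ref{prop:generation} we only need to compare $I_d$ and $J_d$ in degree $d$.

(1) We may assume that $\deg A\geq\deg B$. For $x\in C^d$ we have $\deg A(-x)\geq2g-1$, so $H^1(A(-x))=0$. Moreover, $h^0(B\otimes A^{-1})$ is one if $A\cong B$ and zero otherwise. Thus Proposition \ref{prop:lowest} applies unless $g=0$ and $A\cong B\cong\sO_{\nP^1}(d-1)$. In that case $M_A=0$, and \eqref{eq:mult} is an isomorphism.

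(2) If $\deg L\geq4g+2k+2$, apply (1) to a general $B$ of degree $2g+k+1$ and $A:=L\otimes B^{-1}$.

If $\deg L\geq3g+3k+4$, take a general $A$ of degree $a:=\deg L-(2g+d-1)\geq g+2d-1$, and put $B:=L\otimes A^{-1}$. A bundle $A'$ of degree $a$ with $H^1(A'(-x))\neq0$ for some $x\in C^d$ has the form $\omega_C(x-\eta)$, with $\eta$ effective of degree $2g-2+d-a$. These bundles depend on at most $2g-2+2d-a\leq g-1$ parameters, so $A$ is not one of them. Also, $B\otimes A^{-1}=L\otimes A^{-2}$ is general of degree at most $g-d$, so it has no nonzero sections. Proposition \ref{prop:lowest} applies again.
\end{proof}

\section{Determinantal ideals via polynomial algebra}\label{sec:algebra}

\noindent Let $X$ be a smooth quasi-projective variety of dimension $n$. The sets $\Omega^m$, for $\Omega\subseteq X$ open and affine, cover $X^m$. For $T\subseteq\{1,\ldots,m\}$ of size $d$, let $\cJ_T$ be the ideal sheaf generated on each $\Omega^m$ by the \emph{alternants}
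\[ \det\big(f_i(x_j)\big)_{1\leq i\leq d,\ j\in T},\qquad f_1,\ldots,f_d\in\sO(\Omega). \]
This is compatible with shrinking $\Omega$, since clearing denominators multiplies an alternant by a unit. Put $\cJ:=\sum_T\cJ_T\subseteq\cI_{Z_{m,d}}$. The goal of this section is the following local statement.

\begin{proposition}\label{prop:local}
Assume that $n=2$ or $d\leq3$. Then every symmetric function on $\Omega^m$ that vanishes on $Z_{m,d}$ is a section of $\cJ$.
\end{proposition}

We first treat $\Omega=\nA^n$.

\subsection{Alternants of size at most three}
Here symmetry is not needed. The lemma is a local counterpart of the theorems of Kanev \cite{Kanev} and Raicu \cite{Raicu} on Veronese varieties. For $m=d=3$, it was checked by computer for $n=3$ in \cite{AP}, and a computer-assisted Gr\"obner basis of the ideal of $Z_{3,3}$ for all $n$ is given in \cite{ERV}.

\begin{lemma}\label{lem:three}
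If $X=\nA^n$ and $d\leq3$, then $\cJ=\cI_{Z_{m,d}}$.
\end{lemma}

\begin{proof}
For $d=1$ both are the unit ideal. For $d=2$, the coordinates of the differences $x_i-x_j$ are alternants, and they generate the ideal of the small diagonal.

Let $d=3$. We work over $R:=\kk[x_m]$, with the coordinates $u_{ia}$ of $x_i-x_m$ for $i<m$. By multilinearity, we may form alternants of polynomials in $u=x-x_m$. The alternants of $1,u_a,u_b$ at $x_m,x_i,x_j$ are the $2\times2$ minors of $(u_{ia})$. The quotient by these minors is the Segre ring $R[s_iv_a]\subseteq R[s,v]$, where $u_{ia}=s_iv_a$. In this ring, the alternant of $1,u_a,u_bu_c$ is
\[ s_is_j(s_j-s_i)\,v_av_bv_c. \]
These relations allow us to replace a monomial in $s$ by any other of the same degree and support. Modulo $\cJ$, every polynomial is therefore a sum $\sum s^\alpha q_\alpha$, with one $\alpha$ for each degree and support, and with $q_\alpha\in R[v]$ homogeneous of degree $|\alpha|$ in $v$.

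Taking $s\in\{0,1\}^{m-1}$ and arbitrary $v,x_m$ gives points of $Z_{m,3}$. Monomials with distinct supports are linearly independent functions on $\{0,1\}^{m-1}$. So if the sum vanishes on $Z_{m,3}$, separating the degrees in $v$ shows that all $q_\alpha$ are zero.
\end{proof}

\subsection{The affine plane}
In this subsection we use the notation of Section \ref{sec:background} with $U=W=V=\kk[x,y]$, and with $\widehat X$ the set of multiples of evaluation functionals. Thus $S=\kk[z_{a,b}\mid a,b\geq0]$, where $z_{a,b}$ stands for $x^ay^b$. The polarization of $f\in S_m$ is a symmetric polynomial in $m$ points $(x_j,y_j)$.

Formulas \eqref{eq:polar} and \eqref{eq:minor} still hold, and the polarization of a $d\times d$ minor is $1/d!$ times the product of the two corresponding alternants. Hence polarizations of elements of $J_d$ lie in $\cJ$. Conversely, a product of two alternating polynomials in $m\geq d$ points is the polarization of an element of $J_m\subseteq J_d$.

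The first step of the next proof is close to Cavey's computation of the trailing terms of products of alternating polynomials \cite{Cavey}. The second is an instance of the degeneration of secant ideals due to Simis--Ulrich \cite{SU} and Sturmfels--Sullivant \cite{StSu}.

\begin{lemma}\label{lem:plane}
For the affine plane, $I_d=J_d$ for every $d\geq1$.
\end{lemma}

\begin{proof}
The \emph{type} of a monomial of $S$ is the sequence $\rho=(\rho_0,\rho_1,\ldots)$, where $\rho_t$ counts its factors of the form $z_{t,b}$. Compare two types at the last entry where they differ. This is a well-ordering compatible with addition. Let $\ini(f)$ be the component of $f$ of largest type, and for an ideal $I$ let $\ini(I)$ be the ideal spanned by the initial forms of its elements. Since $J_d\subseteq I_d$, it suffices to prove that $\ini(I_d)\subseteq\ini(J_d)$.

Given $\rho$, let $a=(a_1\geq\cdots\geq a_{|\rho|})$ be the sequence in which each $t$ occurs $\rho_t$ times. Split the variables $y_1,\ldots,y_{|\rho|}$ into \emph{blocks} $Y_t:=\{y_j\mid a_j=t\}$, and put $Y_{-1}:=\emptyset$. Define a linear map $P\mapsto[P]_\rho$ from polynomials in these variables to $S$ by
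\[ \Big[\prod_jy_j^{b_j}\Big]_\rho:=\prod_jz_{a_j,b_j}. \]
If $x^aP(y)$ is the lexicographic leading term of $\widetilde f$ as a polynomial in the $x_j$, then $\ini(f)$ is a nonzero multiple of $[P]_\rho$. Finally, writing $\Van$ for the Vandermonde determinant, put
\[ D_\rho:=\prod_{t\geq0}\Van(Y_{t-1}\cup Y_t). \]

\smallskip
\noindent\emph{Step 1. If $|\rho|\geq d$ and $s$ is symmetric in each block, then $[sD_\rho]_\rho\in\ini(J_d)$.}

Let $s'\neq 0$ be symmetric in each $Y_{2t}\cup Y_{2t+1}$, and let $s''\neq0$ be symmetric in each $Y_{2t-1}\cup Y_{2t}$. Antisymmetrize the two polynomials
\[ x^{\lfloor a/2\rfloor}s'\prod_{t\geq0}\Van(Y_{2t}\cup Y_{2t+1})\qquad\text{and}\qquad x^{\lceil a/2\rceil}s''\prod_{t\geq0}\Van(Y_{2t-1}\cup Y_{2t}). \]
Up to nonzero scalars, they are the leading terms of their antisymmetrizations. The product of the antisymmetrizations therefore has leading term a nonzero multiple of $x^as's''D_\rho$. This proves the claim for $s=s's''$. Such products span a ring that contains the power sums of every $Y_{t-1}\cup Y_t$. By induction on $t$, it contains those of every $Y_t$, so it contains all block-symmetric polynomials.

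\smallskip
For the remaining steps, encode a point $(z_{t,b})$ by the series $\varphi_t:=\sum_bz_{t,b}w^{-b-1}$. Given $\rho$, put $p_t:=\prod_{c\in Y_t}(w-c)$, and let $h_t$ be a polynomial in $w$ of degree less than $\rho_{t-1}+\rho_t$ with indeterminate coefficients. For $g\in S$, let $g|_\rho$ be the result of the substitution
\[ \varphi_t=\frac{h_t}{p_{t-1}p_t}\qquad(t\geq0). \]
It is a polynomial in the $y_j$ and the coefficients of the $h_t$, symmetric in each block.

\smallskip
\noindent\emph{Step 2. If $g\in\ini(I_d)$ and $|\rho|<d$, then $g|_\rho=0$.}

We may assume that $g=\ini(f)$ with $f\in I_d$. Fix an integer $N>\max\{1,\deg f\}$ and give $z_{a,b}$ weight $N^a$. Then $g$ is the part of $f$ of highest weight, say $\nu$.

By partial fractions, a general point of the above form is a sum of $|\rho|$ points, one for each $t$ and each $c\in Y_t$. Such a summand has $\varphi_t=\lambda/(w-c)$ and $\varphi_{t+1}=\lambda\lambda'/(w-c)$ with $\lambda,\lambda'\neq0$, and its other series are zero. Let $\ell$ be the affine function that agrees with $N^a$ at $a=t$ and $a=t+1$. By strict convexity, the summand is the value at $\epsilon=0$ of
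\[ z_{a,b}(\epsilon):=\lambda(\lambda')^{a-t}c^b\,\epsilon^{N^a-\ell(a)}. \]
For $\epsilon\neq0$, the point $(\epsilon^{-N^a}z_{a,b}(\epsilon))$ lies in $\widehat X$. So the polynomial $\epsilon^\nu f(\epsilon^{-N^a}z_{a,b})$ vanishes on the sum of these $|\rho|<d$ families. Setting $\epsilon=0$ gives the claim.

\smallskip
\noindent\emph{Step 3. Every $g\in\ini(I_d)$ lies in $\ini(J_d)$.}

We may assume that $g$ is homogeneous of degree $m$ and involves only the $z_{t,b}$ with $t\leq\tau$. List the finitely many $\rho=(\rho_0,\ldots,\rho_\tau)$ with $|\rho|\leq m$ in increasing order, this time comparing at the \emph{first} entry where they differ.

Suppose that $g|_\rho=0$ for all of them. Consider the points for which one series is $1/(w-c)$ and the others are zero. Then $g$ vanishes on the linear combinations of any $m$ general such points. These points span the space of any finite set of coordinates, so $g=0$ by polarization.

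Otherwise, let $\rho$ be the first type in the list with $g|_\rho\neq0$. By Step 2, we have $|\rho|\geq d$. If $h_t(c)=0$ for some $c\in Y_t$, we can move $c$ to $Y_{t+1}$, or discard it when $t=\tau$, and adjust the numerators so that $\varphi_0,\ldots,\varphi_\tau$ do not change. The new type comes earlier in the list, so $g$ vanishes at this point. Hence $g|_\rho$ is divisible by
\[ \Theta:=\prod_t\prod_{c\in Y_t}h_t(c), \]
which is a product of distinct irreducible polynomials. The quotient is block-symmetric, and homogeneous of degree $m-|\rho|$ in the coefficients of $h_0,\ldots,h_\tau$. Since $h_t=p_{t-1}p_t\varphi_t$, these coefficients are block-symmetric linear combinations of the $z_{t,b}|_\rho$. Thus
\begin{equation}\label{eq:theta}
g|_\rho=\sum_is_i\Theta\cdot q_i|_\rho,
\end{equation}
where the $s_i$ are block-symmetric and the $q_i\in S_{m-|\rho|}$ involve only the $z_{t,b}$ with $t\leq\tau$.

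We now compute $[sD_\rho]_\rho|_{\rho'}$ for a type $\rho'$ with blocks $Y'_t$. We have $z_{t,b}|_{\rho'}=\sum_c\res_c(\varphi_t)\,c^b$, with $c$ running over $Y'_{t-1}\cup Y'_t$. So the result is a sum of values of $sD_\rho$, weighted by products of residues, over all substitutions sending each $Y_t$ into $Y'_{t-1}\cup Y'_t$. Only substitutions that are injective on every $Y_{t-1}\cup Y_t$ contribute. If $\rho'_i=\rho_i$ for all $i<t$, then by induction such a substitution maps $Y_i$ onto $Y'_i$ for $i<t$, and maps $Y_t$ injectively into $Y'_t$. Consequently
\[ [sD_\rho]_\rho\big|_{\rho'}=0\ \text{ if $\rho'$ comes before $\rho$},\qquad [sD_\rho]_\rho\big|_\rho=\pm\Big(\prod_t\rho_t!\Big)s\,\Theta. \]
The second formula uses $\prod_t\prod_{c\in Y_t}\res_c(\varphi_t)=\pm\Theta/D_\rho$.

By Step 1, the element $\sum_iq_i[s_iD_\rho]_\rho$ lies in $\ini(J_d)$. By \eqref{eq:theta}, subtracting a scalar multiple of it from $g$ gives an element of $\ini(I_d)$ that vanishes for $\rho$ and for all earlier types. It has the same $m$ and $\tau$, so after finitely many repetitions we reach zero.
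\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
For $\Omega=\nA^n$, this follows from Lemmas \ref{lem:three} and \ref{lem:plane}. In general, the assertion is that the coherent sheaf $(\cI_{Z_{m,d}}/\cJ)^{\fS_m}$ on $\Omega^m/\fS_m$ is zero. This can be checked after completing $\Omega^m$ along the orbit of each point $(x_1,\ldots,x_m)$.

Choose a map $\Omega\to\nA^n$ that is \'etale at the $x_i$ and injective on the set $\{x_1,\ldots,x_m\}$. It identifies this completion equivariantly with a completion of $(\nA^n)^m$. The identification respects $\cJ$, because the functions in an alternant can be approximated to any order at the $x_i$ by polynomials. For the same reason it respects $\cI_{Z_{m,d}}$, which is a finite intersection of ideals generated by differences $f(x_i)-f(x_j)$.
\end{proof}

\section{Determinantal ideals via Fujita vanishing}\label{sec:fujita}

\noindent We return to a smooth projective variety $X$ and to the notation of Section \ref{sec:background}. We use Fujita's theorem \cite[Theorem 1.4.35]{Laz} in the following form: a fixed coherent sheaf on $X^m$ has no higher cohomology after twisting by $G_1\boxtimes\cdots\boxtimes G_m$, for all sufficiently ample $G_1,\ldots,G_m$. In particular, a fixed surjection of coherent sheaves is surjective on sections after such a twist.

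\subsection{Equations of a fixed degree}

\begin{lemma}\label{lem:fixed}
Fix $m$ and $d$, and assume that $n=2$ or $d\leq3$. For sufficiently ample $A$ and $B$, the ideals $I_d$ and $J_d$ agree in degree $m$.
\end{lemma}

\begin{proof}
Let $f\in(I_d)_m$. Any $m$ points lie in an affine open set $\Omega$ on which $A$ and $B$ are trivial. So $\widetilde f$ is a section of $\cJ\otimes L^{\boxtimes m}$, by \eqref{eq:polar} and Proposition \ref{prop:local}. By Fujita's theorem, it is a sum of sections of the sheaves $\cJ_T\otimes L^{\boxtimes m}$. We show that $\mu$ maps such sections into $J_d$. By symmetry we may take $T=\{1,\ldots,d\}$.

Let $\Gamma\subseteq X^d\times X^m$ be the reduced locus of those $(y,x)$ for which $y$ is a permutation of $(x_1,\ldots,x_d)$. Over $\Omega^m$, the functions on $\Gamma$ that are alternating in $y$ are the $\sO(\Omega^m)$-linear combinations of the determinants $\det(f_i(y_j))$. They are determined by their restrictions to the component $y=(x_1,\ldots,x_d)$. Restriction to this component thus identifies the alternating sections of
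\[ \big(A^{\boxtimes d}\boxtimes B^{\boxtimes d}\boxtimes L^{\boxtimes(m-d)}\big)\big|_\Gamma \]
with the sections of $\cJ_T\otimes L^{\boxtimes m}$. By Fujita's theorem and averaging, each of them lifts to $\wedge^dU\otimes W^{\otimes d}\otimes V^{\otimes(m-d)}$. Now apply \eqref{eq:minor}.
\end{proof}

\subsection{A uniform degree bound}
The last lemma holds for all $n$ and $r$. For Veronese re-embeddings, a uniform bound on the degrees of the generators of secant ideals was proved by Sam \cite{Sam} by a different method.

\begin{lemma}\label{lem:bound}
There is an integer $e=e(X,r)$ such that $K_r$ is generated in degrees at most $e$ for all sufficiently ample $L$.
\end{lemma}

\begin{proof}
On $Y:=X^r$, let $\cE\subseteq\bigoplus_i\pr_i^*L$ be the subsheaf generated on each $\Omega^r$ by the vectors $(v(x_1),\ldots,v(x_r))$ for $v\in H^0(\Omega,L)$. Let $\cR\subseteq\Sym(\bigoplus_i\pr_i^*L)$ be the graded $\sO_Y$-subalgebra generated by $\cE$, and put $\cP:=\cI_\Delta\cR\otimes L^{\boxtimes r}$. Locally on $Y$, these objects do not depend on $L$. By definition,
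\[ K_r=\ker\big(S\otimes N_r\longrightarrow H^0(Y,\cP)\big). \]

Let $\Gamma_\ell\subseteq Y\times X^\ell$ be the reduced locus where each of the last $\ell$ points is one of the first $r$. (It is the polygraph of \cite{Haiman}, but we use only its definition.) Restriction to its $r^\ell$ components identifies the direct image on $Y$ of $(\sO_Y\boxtimes L^{\boxtimes\ell})|_{\Gamma_\ell}$ with the image of $\cE^{\otimes\ell}$ in $(\bigoplus_i\pr_i^*L)^{\otimes\ell}$. Hence $\cP_\ell$ is the $\fS_\ell$-invariant part of the direct image of $\cI_\Delta\sO_{\Gamma_\ell}\otimes L^{\boxtimes(r+\ell)}$. Apply Fujita's theorem to the surjection $\cI_\Delta\boxtimes\sO_{X^\ell}\to\cI_\Delta\sO_{\Gamma_\ell}$ and take invariants. For fixed $\ell$ and sufficiently ample $L$, we find that
\begin{equation}\label{eq:fixedell}
H^i(Y,\cP_\ell)=0\text{ for }i>0,\qquad S_\ell\otimes N_r\longrightarrow H^0(Y,\cP_\ell)\text{ is surjective}.
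\end{equation}
In the same way, $\sO_{Y\times X}\to\sO_{\Gamma_1}$ gives a surjection $V\otimes H^0(G^{\boxtimes r})\to H^0(\cE\otimes G^{\boxtimes r})$ for all sufficiently ample $L$ and $G$. Choosing $G$ so that $\cE\otimes G^{\boxtimes r}$ is globally generated, we see that $V$ generates $\cE$.

Consider the Koszul complex of the $S$-module $\cP$, with terms $\wedge^jV\otimes\cP_t$. We claim that it is exact at all terms with $t>t_0$, for some $t_0$ independent of $L$. For the trivial line bundle, take a finite affine cover of $Y$ and finitely many generators of $\cE$ on each piece. The Koszul homology of $\cP$ with respect to these generators is a finitely generated $\cR$-module killed by $\cE$, so it vanishes for $t$ larger than some $t_0\geq0$. Adjoining a redundant generator replaces the homology at $(j,t)$ by the direct sum of those at $(j,t)$ and $(j-1,t)$. So at each stalk the same bound holds for any finite generating set of $\cE$. In particular it holds for a basis of $V$, which proves the claim.

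Put $e:=t_0+\dim Y+1$, and take $L$ so ample that $V$ generates $\cE$ and \eqref{eq:fixedell} holds for all $\ell\leq e$. Let $\cK_m$ be the strand of the Koszul complex with $\wedge^jV\otimes\cP_{m-j}$ in cohomological degree $-j$. Its cohomology sheaves vanish in degrees greater than $t_0-m$. Therefore
\[ \mathbb H^s(Y,\cK_m)=0\qquad\text{for }s\geq-1\text{ and }m>e. \]
There is also a spectral sequence
\[ E_2^{-j,i}=\Tor_j^S\big(H^i(Y,\cP),\kk\big)_m\ \Longrightarrow\ \mathbb H^{i-j}(Y,\cK_m). \]
Suppose that $H^i(Y,\cP)\neq0$ for some $i>0$, and take the largest such $i$. Then $E_2^{0,i}=E_\infty^{0,i}$, so the module $H^i(Y,\cP)$ is generated in degrees at most $e$. But it is zero in these degrees by \eqref{eq:fixedell}, a contradiction.

Hence the spectral sequence has a single row, and $\Tor_0$ and $\Tor_1$ of $H^0(Y,\cP)$ vanish in degrees greater than $e$. The vanishing of $\Tor_0$, together with \eqref{eq:fixedell}, shows that $S\otimes N_r\to H^0(Y,\cP)$ is surjective. The vanishing of $\Tor_1$ then shows that its kernel is generated in degrees at most $e$.
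\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The case $n=1$ follows from Theorem \ref{thm:A}, so let $n=2$ or $k\leq1$. The ideal $I_1$ is generated in degree one. Let $1\leq r\leq k+1$, and suppose that $I_r$ is generated in degree $r$ for sufficiently ample $A$ and $B$. By Lemmas \ref{lem:relations} and \ref{lem:bound}, the ideal $I_{r+1}$ is generated in degrees at most $r+e$, with $e$ independent of $A$ and $B$. Applying Lemma \ref{lem:fixed} in these finitely many degrees gives $I_{r+1}=J_{r+1}$ for sufficiently ample $A$ and $B$. In particular, $I_{r+1}$ is generated in degree $r+1$. By induction, $I_{k+2}=J_{k+2}$. The last assertion follows because a sufficiently ample line bundle is a product of two sufficiently ample ones.
\end{proof}

\end{document}
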